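\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{asm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}

\title{Stopping Times of Boundaries:\\ Convergence without Continuity}
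\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Soner and Tissot-Daguette on the
convergence of the neural optimal stopping boundary method. The original
argument replaces the optimal boundary by a network and then relaxes its
hitting time. We take these two steps in the opposite order. Because a relaxed
rule depends continuously on the boundary along every path, the proof then
needs no continuity theorem for hitting times, no relaxed $L^\infty$ metric,
no inf convolution, and no regularity of the optimal boundary. It covers all
Borel boundaries, finite or not, and all integrable rewards, and it gives an
explicit error bound.
\end{abstract}

\section{Introduction}

The price of a Bermudan option with discounted payoff $\varphi$ and state
process $X$ is the value of an optimal stopping problem over finitely many
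dates,
\begin{equation}\label{eq:OS}
v^\diamond:=\sup\big\{v(\tau):=\E[\varphi(\tau,X_\tau)]\ :\
\tau\text{ a stopping time}\big\}.
\end{equation}
For many contracts the supremum is attained by the hitting time
$\tau_{f^\diamond}$ of the epigraph of a function $f^\diamond$, the
\textit{optimal stopping boundary}. The method of Reppen, Soner, and
Tissot-Daguette \cite{RST} searches for this function in a class $\frakN$ of
neural networks. Hitting times offer no gradient to follow, so the boundary $g$
is thickened into a \textit{fuzzy region} of width $\varepsilon$, in which
stopping is randomized. One maximizes the value of the resulting
\textit{relaxed stopping rule} $\mu_g^\varepsilon$ and then uses the hitting
time $\tau_g$ of the trained network. Soner and Tissot-Daguette \cite{ST}
justify the method by the following result; see their Theorems 5.1 and
5.3.\footnote{Statement numbers and comments on \cite{ST} refer to its revised
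arXiv version.}

\begin{theorem*}\textnormal{\textbf{(Convergence)}}
Given $\delta>0$, one can choose $\varepsilon,\gamma>0$ so that, for every
$g\in\frakN$,
\[
v(\mu_g^\varepsilon)\ge\sup_{g'\in\frakN}v(\mu_{g'}^\varepsilon)-\gamma
\quad\Longrightarrow\quad v(\tau_g)\ge v^\diamond-\delta .
\]
\end{theorem*}

The proof in \cite{ST} first looks for a network $g^\diamond$ with
$v(\tau_{g^\diamond})\approx v(\tau_{f^\diamond})$, and relaxes afterwards. It
thus calls for a topology in which networks approximate $f^\diamond$ and
$f\mapsto v(\tau_f)$ is continuous. The supremum norm serves when $f^\diamond$
is continuous. For the general case, the authors show that $f^\diamond$ is
semicontinuous, construct a \textit{relaxed $L^\infty$ metric}, prove a second
continuity theorem, and extend universal approximation to the new metric by
means of inf convolutions.

Our observation is that all these steps disappear if one \textit{relaxes
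first}. For fixed $\varepsilon$, the weights of $\mu_f^\varepsilon$ are bounded
continuous functions of the finitely many values of $f$ met by the path. Almost
sure approximation of $f^\diamond$ is therefore enough, and it is available for
every Borel function. The whole proof consists of two short lemmas and the
chain of inequalities \eqref{eq:chain}. Theorem \ref{thm:main} contains both
convergence theorems of \cite{ST}, as well as the version stated in their
introduction, under weaker hypotheses. The new order also avoids a step of
\cite{ST} that does not hold as written; see Example \ref{ex:comb}.

The ingredients have a history. Lemma \ref{lem:relax}, which bounds the cost of
relaxation by the probability of visiting the fuzzy region, is the one piece of
the original argument that we keep. It corresponds to
\cite[Corollary 4.1]{ST} and \cite[Lemma B.1]{RST}, and we prove it in full.
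The approximation of Borel functions by networks goes back to Hornik,
Stinchcombe, and White \cite{HSW}. Our construction is the usual one behind
Lusin's theorem, and Becker, Cheridito, and Jentzen
\cite[Proposition 4]{BCJ} apply the same device to binary stopping decisions.
Randomization is used to smooth stopping problems in \cite{BTW,BBHPS}. Closest
in spirit is the work of Bayer, Hager, Riedel, and Schoenmakers \cite{BHRS},
who pass from measurable to parametric policies through randomized stopping
times. What we add is the remark that, taken in this order, these elementary
facts suffice for the theorem of \cite{ST}.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:OS} fixes the setting,
Section \ref{sec:relax} estimates the cost of relaxation, and Section
\ref{sec:NOSB} proves the convergence theorem. Section \ref{sec:concl}
concludes. Appendix \ref{app:cont}, on which the proof does not depend,
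recovers the continuity theorems of \cite{ST}.

\section{Optimal stopping}\label{sec:OS}

Let $\calT\subset[0,\infty)$ be a finite set of dates with last element $T$.
The process $X=(X_t)_{t\in\calT}$ is adapted on a filtered probability space
$(\Omega,\mathbb{F},\Q)$ and takes values in a measurable space $\calX$.
Stopping times are $\calT$-valued. The reward $\varphi:\calT\times\calX\to\R$
is measurable, and
\[
\Phi:=\sum_{t\in\calT}|\varphi(t,X_t)|\in L^1(\Q).
\]
We are given measurable coordinates $\alpha:\calX\to[0,\infty)$ and
$\Xi:\calX\to\calE$, where $\calE$ is a Borel subset of a Euclidean space, and
we write $\alpha_t=\alpha(X_t)$ and $\xi_t=\Xi(X_t)$. A \textit{boundary} is
any Borel function $f:\calT\times\calE\to[0,\infty]$, and $\frakF$ is the set
of boundaries. As in \cite{RST}, stopping is compulsory at maturity, so the
\textit{hitting time} of $f$ is
\[
\tau_f:=\min\{t\in\calT\ :\ \alpha_t\ge f(t,\xi_t)\ \text{ or }\ t=T\}.
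\]

\begin{asm}\label{asm:star}
There is $f^\diamond\in\frakF$ with $v(\tau_{f^\diamond})=v^\diamond$.
\end{asm}

This includes the Markovian setting of \cite{ST}. There $\calE$ is a continuous
image of the Euclidean state space, hence $\sigma$-compact and Borel. Moreover,
their Assumption 2.2 says that $\tau_{f^\diamond}$ is the first date at which
the reward equals its Snell envelope. For an integrable adapted reward on
finitely many dates, that stopping time is optimal \cite[Theorem 1.2]{PS}.

\section{Relaxed stopping rules}\label{sec:relax}

For $\varepsilon>0$, the function
$\chi^\varepsilon(d):=(1-d/\varepsilon)^+\wedge1$ is continuous on
$[-\infty,\infty]$. The relaxed rule that \cite{ST} attaches to $f\in\frakF$ is
the random probability measure on $\calT$ with weights
\begin{equation}\label{eq:mu}
\mu_f^\varepsilon(\{t\}):=p_t\prod_{s<t}(1-p_s),\qquad
p_t:=\chi^\varepsilon\big(f(t,\xi_t)-\alpha_t\big)\ \text{ for }t<T,
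\qquad p_T:=1.
\end{equation}
The value of a random probability measure $\mu$ on $\calT$ is
$v(\mu):=\E\big[\sum_t\varphi(t,X_t)\,\mu(\{t\})\big]$. In particular
$v(\delta_\tau)=v(\tau)$ for the Dirac mass $\delta_\tau$. The sum is at most
$\Phi$ in absolute value, whence
\begin{equation}\label{eq:w}
|v(\mu)-v(\mu')|\le w\big(\Q(\mu\ne\mu')\big),\qquad
w(u):=2\sup\big\{\E[\Phi\mathbf{1}_B]\ :\ \Q(B)\le u\big\}.
\end{equation}
The function $w$ is nondecreasing, and $w(u)\to0$ as $u\to0$ because $\Phi$ is
integrable.

To compare $\mu_f^\varepsilon$ with $\tau_f$ uniformly in $f$, we exclude atoms.

\begin{asm}\label{asm:atom}
For each $t<T$, the regular conditional distribution function
$F_t(a):=\Q(\alpha_t\le a\mid\xi_t)$ is almost surely continuous in $a\in\R$.
\end{asm}

A continuous distribution function is uniformly continuous, so bounded
convergence gives
\begin{equation}\label{eq:rho}
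\rho(\varepsilon):=\sum_{t<T}\E\Big[\sup_{a\in\R}
\big(F_t(a+\varepsilon)-F_t(a)\big)\Big]\longrightarrow0
\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
The supremum may be taken over rational $a\ge0$ and is thus measurable.
Assumption 4.1 of \cite{ST} is stronger: it requires a conditional density and
a deterministic modulus $\rho_t(\varepsilon)$ that bounds this supremum. In
that case $\rho\le\sum_t\rho_t$.

\begin{lemma}\label{lem:relax}
For each $f\in\frakF$, we have $v(\mu_f^\varepsilon)\to v(\tau_f)$ as
$\varepsilon\downarrow0$. Under Assumption \ref{asm:atom},
\[
|v(\mu_f^\varepsilon)-v(\tau_f)|\le w(\rho(\varepsilon))
\qquad\text{for all }f\in\frakF,\ \varepsilon>0.
\]
\end{lemma}

\begin{proof}
Outside the event
\[
B_\varepsilon:=\bigcup_{t<T}\big\{f(t,\xi_t)-\varepsilon<\alpha_t<f(t,\xi_t)\big\}
\]
we have $p_t=\mathbf{1}_{\{\alpha_t\ge f(t,\xi_t)\}}$ for all $t<T$, and so
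$\mu_f^\varepsilon=\delta_{\tau_f}$. By \eqref{eq:w}, the two values differ by
at most $w(\Q(B_\varepsilon))$. The first claim follows since
$B_\varepsilon\downarrow\varnothing$. Given $\xi_t$, the $t$-th event in the
union places $\alpha_t$ in a fixed interval of length $\varepsilon$, or is
empty if $f(t,\xi_t)=\infty$. Hence $\Q(B_\varepsilon)\le\rho(\varepsilon)$,
which gives the second claim.
\end{proof}

\section{Application to neural stopping boundaries}\label{sec:NOSB}

Of the hypothesis class $\frakN\subset\frakF$ we ask only the universal
approximation property of \cite[Assumption 5.1]{ST}, which for networks is the
classical theorem of \cite{Cybenko,HSW}.

\begin{asm}\label{asm:UAP}
If $h:\calT\times\calE\to[0,\infty)$ is continuous, $\calK\subset\calE$ is
compact, and $\iota>0$, then some $g\in\frakN$ satisfies $|g-h|\le\iota$ on
$\calT\times\calK$.
\end{asm}

At any fixed width, restricting the relaxed problem to $\frakN$ costs nothing.
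The proof uses \textit{inner regularity}: for a finite Borel measure on a
Euclidean space, the measure of a Borel set is the supremum of the measures of
its compact subsets \cite[Theorem 2.18]{Rudin}.

\begin{lemma}\label{lem:dense}
Under Assumption \ref{asm:UAP}, for all $f\in\frakF$ and $\varepsilon>0$,
\[
v(\mu_f^\varepsilon)\le v^\varepsilon:=\sup_{g\in\frakN}v(\mu_g^\varepsilon).
\]
\end{lemma}

\begin{proof}
\underline{\textit{Step 1.}} Fix $n\ge1$. The function
$s:=\lfloor n(f\wedge n)\rfloor/n$ takes finitely many values $c_j$. Inner
regularity, applied to the sum of the laws of the $(t,\xi_t)$, gives compact
sets $D_j\subset\{s=c_j\}$ whose union $D$ satisfies
$\sum_t\Q((t,\xi_t)\notin D)\le2^{-n}$. We discard the empty ones. The $D_j$
lie at positive distances from each other, so for large $L$ the continuous
function
\[
h:=\max_j\big(c_j-L\dist(\cdot,D_j)\big)^+
\]
equals $s$ on $D$. Assumption \ref{asm:UAP}, with $\calK$ the projection of $D$
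on $\calE$ and $\iota=1/n$, yields $g_n\in\frakN$ such that
$|g_n-f\wedge n|\le2/n$ on $D$.

\underline{\textit{Step 2.}} By the Borel--Cantelli lemma, almost surely
$g_n(t,\xi_t)\to f(t,\xi_t)$ in $[0,\infty]$ for every $t$. As
$\chi^\varepsilon$ is continuous, the weights \eqref{eq:mu} of
$\mu_{g_n}^\varepsilon$ converge almost surely to those of $\mu_f^\varepsilon$.
Dominated convergence, with bound $\Phi$, gives
$v^\varepsilon\ge v(\mu_{g_n}^\varepsilon)\to v(\mu_f^\varepsilon)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asm:star} and \ref{asm:UAP} hold, and let $\delta>0$.
\begin{enumerate}
\item[\textnormal{(i)}] There are $\varepsilon>0$ and $g\in\frakN$ with
$v(\mu_g^\varepsilon)\ge v^\diamond-\delta$.
\item[\textnormal{(ii)}] Let Assumption \ref{asm:atom} hold as well. For all
$\varepsilon,\gamma>0$, every $g\in\frakN$ with
$v(\mu_g^\varepsilon)\ge v^\varepsilon-\gamma$ satisfies
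\begin{equation}\label{eq:bound}
v(\tau_g)\ge v^\diamond-\gamma-2w(\rho(\varepsilon)).
\end{equation}
The right side exceeds $v^\diamond-\delta$ once $\varepsilon$ and $\gamma$ are
small enough.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:dense} and \ref{lem:relax},
$v^\varepsilon\ge v(\mu_{f^\diamond}^\varepsilon)>v^\diamond-\delta$ for small
$\varepsilon$, which proves (i). For (ii),
\begin{equation}\label{eq:chain}
\begin{aligned}
v(\tau_g)
&\ge v(\mu_g^\varepsilon)-w(\rho(\varepsilon))
&&\longleftarrow\ \text{Lemma \ref{lem:relax} for }g\\
&\ge v(\mu_{f^\diamond}^\varepsilon)-\gamma-w(\rho(\varepsilon))
&&\longleftarrow\ \text{choice of $g$ and Lemma \ref{lem:dense}}\\
&\ge v^\diamond-\gamma-2w(\rho(\varepsilon))
&&\longleftarrow\ \text{Lemma \ref{lem:relax} for }f^\diamond,
\end{aligned}
\end{equation}
and $w(\rho(\varepsilon))\to0$ by \eqref{eq:rho}.
\end{proof}

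Part (i) is the convergence theorem in the introduction of \cite{ST}, here with
no assumption on the law of $X$. Part (ii) contains their Theorems 5.1 and 5.3.

\begin{remark}\label{rem:rate}
If $\Phi\in L^2(\Q)$, the Cauchy--Schwarz inequality gives $w(u)\le C\sqrt u$
with $C=2\|\Phi\|_{L^2(\Q)}$, the constant of \cite{ST}. The loss in
\eqref{eq:bound} is then at most $\gamma+2C\sqrt{\rho(\varepsilon)}$.
\end{remark}

\begin{remark}
When the stopping region is a hypograph, reverse the inequality in $\tau_f$,
replace $f-\alpha_t$ by $\alpha_t-f$ in \eqref{eq:mu}, and use the events
$\{f(t,\xi_t)<\alpha_t<f(t,\xi_t)+\varepsilon\}$ in $B_\varepsilon$. The proofs
are otherwise the same.
\end{remark}

\begin{remark}
Assumption \ref{asm:atom} cannot be dropped from (ii). Take $\calT=\{0,1\}$,
$\varphi(t,x)=1-t$, $\alpha_0\equiv1$, and let $\frakN$ consist of all
continuous boundaries. For any $\varepsilon>0$ and $\gamma\in(0,1]$, the
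constant $g=1+\varepsilon\gamma$ has
$v(\mu_g^\varepsilon)=1-\gamma=v^\varepsilon-\gamma$. Yet $v(\tau_g)=0$ and
$v^\diamond=1$.
\end{remark}

\section{Conclusion}\label{sec:concl}

The fuzzy region, introduced to make training possible, also supplies all the
continuity that the convergence analysis requires. Relaxation changes the value
of every boundary by a uniformly small amount, and in the relaxed problem
networks do as well as arbitrary Borel boundaries. Like the theorem of
\cite{ST}, ours concerns near-maximizers of the relaxed value. Whether gradient
ascent reaches one is a separate question, which we do not address.

\appendix
\section{Continuity of the value functional}\label{app:cont}

Although they were not needed above, the continuity theorems of \cite{ST} also
follow quickly. The arguments below are in essence those of \cite{ST}, written
for Borel boundaries and integrable rewards.

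\begin{proposition}\label{prop:cont}
Let Assumption \ref{asm:atom} hold, and let $f,f',f_n\in\frakF$ and
$\delta\ge0$. Let $U\subset\calE$ be a Borel set for which
$\Omega_U:=\{\xi_t\in U\text{ for all }t\}$ has probability at least $1-\delta$.
\begin{enumerate}
\item[\textnormal{(i)}] If $f\vee f'\le(f\wedge f')+\iota$ on $\calT\times U$,
then $|v(\tau_f)-v(\tau_{f'})|\le w(\rho(\iota)+\delta)$.
\item[\textnormal{(ii)}] If $f_n\to f$ pointwise on $\calT\times U$, then
$\limsup_n|v(\tau_f)-v(\tau_{f_n})|\le w(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $b_t=(f\wedge f')(t,\xi_t)$. On $\Omega_U$ the two hitting times agree
unless $b_t\le\alpha_t<b_t+\iota$ for some $t<T$. Conditioning on $\xi_t$
bounds the probability of this event by $\rho(\iota)$. Now apply \eqref{eq:w}.

(ii) Almost surely $\alpha_t\ne f(t,\xi_t)$ for all $t<T$. Hence, almost surely
on $\Omega_U$, we have $\tau_{f_n}=\tau_f$ for large $n$. The contribution of
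$\Omega_U$ to the difference of values tends to zero by dominated convergence,
and that of its complement is at most $w(\delta)$.
\end{proof}

For $\delta>0$, inner regularity allows $U$ to be compact. Then (i) and Remark
\ref{rem:rate} give \cite[Theorem 4.1]{ST}. The choice $U=\calE$, $\delta=0$
gives uniform continuity in the supremum distance.

Theorem 4.2 of \cite{ST} concerns the relaxed $L^\infty$ metric. For functions
on $\calE$, it is defined by $\frakm(f,g)=\frakm_d(f,g)+\frakm_d(g,f)$, where
\[
\frakm_d(f,g)=\inf_{\psi:\calE\to\calE}\ \sup_{\xi\in\calE}
\big[(f(\psi(\xi))-g(\xi))^++|\psi(\xi)-\xi|\big].
\]
For boundaries one takes the maximum over $t$, and
$\frakm_\calK(f,g)=\frakm(f\mathbf{1}_\calK,g\mathbf{1}_\calK)$. The theorem
provides, for $\delta>0$, a compact set $\calK$ such that
$\limsup_n|v(\tau_f)-v(\tau_{f_n})|\le C\sqrt\delta$ for lower semicontinuous
boundaries $f_n\le f$ with $\frakm_\calK(f,f_n)\to0$.

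To deduce it, note that $\calE$ is locally compact in the setting of \cite{ST}.
We may thus choose a compact $\calK$ whose interior $U$ in $\calE$ satisfies
$\Q(\Omega_U)\ge1-\delta$. For $t\in\calT$ and $\xi\in U$, the definition of
$\frakm_d$ gives points $\zeta_n\to\xi$, eventually in $\calK$, with
$f(t,\zeta_n)\le f_n(t,\xi)+o(1)$. By lower semicontinuity,
$f(t,\xi)\le\liminf_nf_n(t,\xi)$. Since $f_n\le f$, we get $f_n\to f$ on
$\calT\times U$, and (ii) applies.

The restriction $f_n\le f$ is essential.

\begin{example}\label{ex:comb}
Let $\calX=\R\times[0,\infty)$ with coordinates $(\Xi,\alpha)$. Take
$\calT=\{0,1\}$, $\varphi(t,x)=1-t$, and $X_0=X_1$ uniform on $(0,1)^2$. The
assumptions of \cite{ST} hold, with $f^\diamond=0$ and $v^\diamond=1$. Consider
the continuous boundaries
\[
g_n(t,\xi):=\min\big\{1,\ n^2\dist(\xi,n^{-1}\mathbb{Z})\big\}.
\]
Letting $\psi(\xi)$ be a nearest point of $n^{-1}\mathbb{Z}$ shows that
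$\frakm_\calK(f^\diamond,g_n)\le1/(2n)$ for every $\calK\subset\R$. However,
$v(\tau_{g_n})\le\Q(g_n(0,\xi_0)<1)\le2/n$.
\end{example}

Thus $f\mapsto v(\tau_f)$ need not be continuous for $\frakm$. The unrestricted
continuity that is stated informally in the introduction of \cite{ST}, and
invoked in the proof of their Theorem 5.3, fails in general. Theorem
\ref{thm:main} shows that the conclusion of their Theorem 5.3 is nonetheless
correct.

\begin{thebibliography}{99}

\bibitem{BBHPS}
C.~Bayer, D.~Belomestny, P.~Hager, P.~Pigato, and J.~Schoenmakers.
Randomized optimal stopping algorithms and their convergence analysis.
\textit{SIAM J. Financial Math.}, 12, 2021. arXiv:2002.00816.

\bibitem{BHRS}
C.~Bayer, P.~Hager, S.~Riedel, and J.~Schoenmakers.
Optimal stopping with signatures.
\textit{Ann. Appl. Probab.}, 33, 2023. arXiv:2105.00778.

\bibitem{BTW}
C.~Bayer, R.~Tempone, and S.~Wolfers.
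Pricing American options by exercise rate optimization.
\textit{Quant. Finance}, 20, 2020.

\bibitem{BCJ}
S.~Becker, P.~Cheridito, and A.~Jentzen.
Deep optimal stopping.
\textit{J. Mach. Learn. Res.}, 20, 2019. arXiv:1804.05394.

\bibitem{Cybenko}
G.~Cybenko.
Approximation by superpositions of a sigmoidal function.
\textit{Math. Control Signals Systems}, 2:303--314, 1989.

\bibitem{HSW}
K.~Hornik, M.~Stinchcombe, and H.~White.
Multilayer feedforward networks are universal approximators.
\textit{Neural Networks}, 2:359--366, 1989.

\bibitem{PS}
G.~Peskir and A.~Shiryaev.
\textit{Optimal Stopping and Free-Boundary Problems}.
Birkh\"auser, 2006.

\bibitem{RST}
A.~M. Reppen, H.~M. Soner, and V.~Tissot-Daguette.
Neural optimal stopping boundary.
\textit{Math. Finance}, 35:441--469, 2025. arXiv:2205.04595.

\bibitem{Rudin}
W.~Rudin.
\textit{Real and Complex Analysis}, third edition.
McGraw-Hill, 1987.

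\bibitem{ST}
H.~M. Soner and V.~Tissot-Daguette.
Stopping times of boundaries: relaxation and continuity.
arXiv:2305.09766.

\end{thebibliography}
\end{document}
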